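\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assD}{Assumption D}
\newtheorem*{assE}{Assumption E}
\newtheorem*{assL}{Assumption L}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title{Transportation inequalities for SDEs with jumps without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Majka's theorem that two coupling estimates for a jump diffusion imply $\alpha$-$W_1H$ inequalities, at a fixed time and on the path space. The deviation functions are unchanged. We bound the two integrands in the It\^o representation of a Lipschitz functional directly and conclude by Gronwall's lemma, so neither Malliavin calculus nor forward-backward martingales are needed. We also show that the second coupling, which controls perturbations of the drift, can be omitted. Together with a reflection argument, this gives a self-contained proof of the inequalities for equations that are dissipative only at infinity.
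\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the $\R^d$-valued jump diffusion
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+\int_U g(X_{t-},u)\,\tN(dt,du)\,.
\end{equation}
Here $W$ is a Brownian motion in $\R^m$, and $\tN$ is the compensated version of an independent Poisson random measure $N$ with intensity $dt\,\nu(du)$, where $\nu$ is $\sigma$-finite. The coefficients are measurable. We suppose throughout that from every point $x$ there is a pathwise unique, non-explosive strong solution $X(x)$. It is then unique in law and Markov. Its semigroup is $(p_t)$, and $(\FF_t)$ is the augmented filtration of the noise.

Put
\[
\Gamma(x,y):=\langle b(x)-b(y),x-y\rangle+\|\sigma(x)-\sigma(y)\|_{HS}^2+\frac12\int_U|g(x,u)-g(y,u)|^2\,\nu(du)\,.
\]
The equation is \emph{globally dissipative} if $\Gamma(x,y)\le -K|x-y|^2$ for some $K>0$. The applications below require only the following condition.

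\begin{assD}
(Dissipativity at infinity) For $x\ne y$ we have $\Gamma(x,y)\le-\kappa(|x-y|)|x-y|^2$, where $\kappa$ is continuous on $(0,\infty)$, $\int_0^1r\kappa^-(r)\,dr<\infty$, and $\kappa\ge K$ on $[R,\infty)$ for some $K,R>0$.
\end{assD}

For probability measures $Q$ and $P$ on a space with a distance $\rho$, let $W_{1,\rho}(Q,P)$ be the infimum of the mean of $\rho$ over their couplings. Let $H(Q|P)$ be the relative entropy. We say that $P$ satisfies the \emph{$\alpha$-$W_1H$ inequality} if
\[
\alpha\big(W_{1,\rho}(Q,P)\big)\le H(Q|P)\qquad\text{for every probability measure }Q\,.
\]
To obtain such inequalities for \eqref{sde}, one bounds the noise coefficients:
\begin{equation}\label{bounds}
\|\sigma(x)\|\le\sigma_\infty\,,\qquad |g(x,u)|\le g_\infty(u)\,,\qquad g_\infty\in L^2(\nu)\,,
\end{equation}
where $\|\cdot\|$ is the operator norm. One also asks for an exponential moment, which implies the last condition in \eqref{bounds}.

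\begin{assE}
(Exponential moment) The function $\beta(\lambda):=\int_U(e^{\lambda g_\infty}-\lambda g_\infty-1)\,d\nu$ is finite at some $\lambda>0$.
\end{assE}

For globally dissipative equations, $\alpha$-$W_1H$ inequalities are due to Wu \cite{wu} and Ma \cite{ma}. Majka \cite[Theorem 2.1]{majka} replaced dissipativity by two coupling estimates, one for a change of the starting point and one for a change of the drift. He verified both under dissipativity at infinity, which gave \cite[Corollary 2.9]{majka}. His proof estimates two kinds of Malliavin derivatives and inserts the estimates in the Clark--Ocone formula. It then adapts the forward-backward stochastic calculus of Klein, Ma and Privault \cite{klein}.

We work instead with the martingale $M_t=\E[F(X)|\FF_t]$ of a bounded Lipschitz functional $F$. The first coupling makes $M_t$ a Lipschitz function of $X_t$, so the jumps of $M$ are bounded in terms of those of $X$. The second coupling, applied to a constant drift on one time interval, bounds the Brownian part of $M$. It\^o's formula for $e^{\lambda M}$ then finishes the proof. In fact the first coupling bounds the Brownian part too. Hence the application does not need the mixed coupling of \cite[Lemma 5.1 and Theorem 2.8]{majka}.

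The use of this martingale is well established. For Markov chains see Djellout, Guillin and Wu \cite{djellout}. Joulin \cite[Lemma 3.1]{joulin} bounds its jumps by the Lipschitz constant of the semigroup for processes with finite jump rates, and Lemma \ref{lemJump} adapts his observation. Redig and V\"ollering \cite{redig} and Pepin \cite{pepin} use it for additive functionals; see also \cite[Section 5.2]{monmarche} for concentration of contractive diffusions. The Markovian results of \cite{joulin,redig,pepin} compute the bracket of $M$ from the generator. We avoid that computation, and with it any smoothness or domain condition.

Other borrowed ideas are the following. Lemma \ref{lemBrown} keeps from \cite{majka} the differentiation of a Girsanov density. Bounds like that of Lemma \ref{lemOne} are known for Brownian backward SDEs, see Fromm and Imkeller \cite{fromm}. The last step of the main proof is the easy half of the duality in \cite{bobkov,gozlan}. The comparison used for Theorem \ref{thmConvex} is that of \cite{klein}, which we prove by the propagation of convexity of \cite{elkaroui,bergenthum}. In Section \ref{secCoupling}, the Brownian case is Eberle's analysis \cite{eberle} of the reflection coupling \cite{lindvall}, and the jump case adapts the coupling and test function of Wang \cite{wang}.

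\section{Main results}

For a bounded predictable process $h$, let $\tX$ be the solution of
\begin{equation}\label{perturbed}
d\tX_t=b(\tX_t)\,dt+\sigma(\tX_t)(dW_t+h_t\,dt)+\int_Ug(\tX_{t-},u)\,\tN(dt,du)\,,\qquad \tX_0=x\,.
\end{equation}
The two hypotheses involve measurable functions $c_1,c_2,c_3:\R_+\to\R_+$. The first is that for all $x,y$ there is a coupling $(X,Y)$ of the processes $X(x)$ and $X(y)$ with
\begin{equation}\label{C1}
\E|X_t-Y_t|\le c_1(t)|x-y|\,,\qquad t\ge0\,.
\end{equation}
The second is that each $\tX$ can be coupled with a copy $Y'$ of $X(x)$ so that
\begin{equation}\label{C2}
\E|\tX_t-Y'_t|\le c_2(t)\,\E\int_0^tc_3(r)|\sigma(\tX_r)h_r|\,dr\,,\qquad t\ge0\,.
\end{equation}
These are the cases $s=0$ of the conditional estimates (2.3) and (2.4) in \cite{majka}.

Fix $T>0$ and $x\in\R^d$. Let $\DD$ be the space of c\`adl\`ag paths $[0,T]\to\R^d$, with $d_{L^1}(\gamma,\gamma'):=\int_0^T|\gamma_t-\gamma'_t|\,dt$. For functions $\ell,j:(0,T)\to\R_+$ define
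\begin{equation}\label{alpha}
\Lambda(\lambda):=\int_0^T\Big(\beta(\lambda\ell(t))+\frac{\lambda^2\sigma_\infty^2}{2}j(t)^2\Big)dt\,,\qquad
\alpha(r):=\sup_{\lambda\ge0}\{r\lambda-\Lambda(\lambda)\}\,.
\end{equation}
The integrals defining $\ell$ and $j$ in \eqref{pathCase} below are understood to be finite, so that \eqref{alpha} makes sense. The value $\Lambda(\lambda)=\infty$ is allowed.

\begin{theorem}\label{thmMain}
Suppose that \eqref{bounds}, Assumption E, \eqref{C1} and \eqref{C2} hold.
\begin{enumerate}
\item The law of $X_T(x)$ on Euclidean $\R^d$ satisfies the $\alpha$-$W_1H$ inequality with
\begin{equation}\label{timeCase}
\ell(t)=c_1(T-t)\,,\qquad j(t)=c_2(T)c_3(t)\,.
\end{equation}
\item The law of $(X_t(x))_{t\in[0,T]}$ on $(\DD,d_{L^1})$ satisfies the $\alpha$-$W_1H$ inequality with
\begin{equation}\label{pathCase}
\ell(t)=\int_t^Tc_1(r-t)\,dr\,,\qquad j(t)=c_3(t)\int_t^Tc_2(r)\,dr\,.
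\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.1]{majka}, with the same deviation functions and without the assumption of Malliavin differentiability. Its companion \cite[Theorem 2.2]{majka}, which does not require Assumption E, follows from the same two lemmas.

\begin{theorem}\label{thmConvex}
Suppose that \eqref{bounds}, \eqref{C1} and \eqref{C2} hold. Let $F(X)$ be a $1$-Lipschitz function either of $X_T(x)$ or of the path. Let $\ell,j\in L^2(0,T)$ be given by \eqref{timeCase} or \eqref{pathCase}, respectively, and put
\[
S_t:=\sigma_\infty\int_0^tj(s)\,dW^1_s+\int_0^t\int_U\ell(s)g_\infty(u)\,\tN(ds,du)\,.
\]
Then $\E\phi(F(X)-\E F(X))\le\E\phi(S_T)$ for every $\phi\in C^2(\R)$ with $\phi$ and $\phi'$ convex.
\end{theorem}

The next statement is what shortens the applications.

\begin{theorem}\label{thmOne}
With $j$ replaced by $\ell$, Theorems \ref{thmMain} and \ref{thmConvex} hold without hypothesis \eqref{C2}.
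\end{theorem}

It remains to verify \eqref{C1}. As in \cite{majka}, we do this for equations with an additive component,
\begin{equation}\label{sde2}
dX_t=b(X_t)\,dt+\sigma_1\,dB^1_t+\sigma(X_t)\,dB^2_t+dL_t+\int_Ug(X_{t-},u)\,\tN(dt,du)\,.
\end{equation}
Here $\sigma_1$ is a constant $d\times d$ matrix, $B^1$ and $B^2$ are Brownian motions, $L$ is a pure jump L\'evy process with L\'evy measure $\nu^L$, and the four noises are independent. For this equation we keep the existence conditions of \cite[Section 1]{majka}: the coefficients are continuous, and $\sigma$ and $g$ grow at most linearly, with $g$ regarded as a map into $L^2(\nu)$.

\begin{assL}
(Enough small jumps) The measure $\nu^L$ is rotationally invariant, and $J(r):=\int_{\{|v_1|\le r/4\}}v_1^2\,\nu^L(dv)$ satisfies $\liminf_{r\downarrow0}J(r)/r>0$.
\end{assL}

\begin{theorem}\label{thmCoupling}
Let \eqref{sde2} satisfy Assumption D and one of the following conditions:
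\begin{enumerate}
\item $\sigma_1$ is invertible;
\item Assumption L holds and $\kappa$ is bounded below.
\end{enumerate}
Then \eqref{C1} holds with $c_1(t)=Ce^{-ct}$, where $C,c>0$ are given by \eqref{const1} in case (1) and by \eqref{const2} in case (2).
\end{theorem}

\begin{corollary}\label{corMain}
In the setting of Theorem \ref{thmCoupling}, suppose that \eqref{bounds} and Assumption E hold, and that $\beta^L(\lambda):=\int(e^{\lambda|v|}-\lambda|v|-1)\,\nu^L(dv)$ is finite at some $\lambda>0$. Let $\widetilde C,\widetilde c>0$ be any constants for which \eqref{C1} holds with $c_1(t)=\widetilde Ce^{-\widetilde ct}$, for instance $C$ and $c$. Put $\bar\beta:=\beta+\beta^L$ and $\bar\sigma^2:=\sigma_\infty^2+\|\sigma_1\|^2$. Then the laws of $X_T(x)$ and of the path satisfy the $W_1H$ inequalities with the respective deviation functions
\begin{align*}
\alpha_T(r)&:=\sup_{\lambda\ge0}\Big\{r\lambda-\int_0^T\bar\beta\big(\lambda\widetilde Ce^{-\widetilde ct}\big)\,dt-\frac{\bar\sigma^2\lambda^2C^2}{2}\,\frac{1-e^{-2cT}}{2c}\Big\}\,,\\
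\alpha_T^P(r)&:=\sup_{\lambda\ge0}\Big\{r\lambda-\int_0^T\bar\beta\Big(\lambda\widetilde C\,\frac{1-e^{-\widetilde ct}}{\widetilde c}\Big)dt-\frac{\bar\sigma^2\lambda^2C^2}{2}\int_0^T\Big(\frac{1-e^{-ct}}{c}\Big)^2dt\Big\}\,.
\end{align*}
There is a unique invariant probability measure, and it satisfies the inequality with $\alpha_\infty:=\lim_{T\to\infty}\alpha_T$.
\end{corollary}

\begin{remark}
Case (1) of the corollary is \cite[Corollary 2.9]{majka}, with the same constants. Assumption D follows from Assumptions D1 and D2 there, with D1 read as in the explanation that follows it. Assumption L consists of L1 and L5. The lower bound on $\kappa$ in case (2) is automatic when $\kappa$ is continuous on $[0,\infty)$, and it corresponds to the one-sided Lipschitz hypothesis of \cite[Theorem 3.1]{majka}. In that case our coupling and constants differ from those of \cite{majka}.
\end{remark}

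Section \ref{secCoupling} proves Theorem \ref{thmCoupling} and is used only for Corollary \ref{corMain}. Section \ref{secBounds} bounds the martingale integrands, and Section \ref{secProofs} deduces the inequalities. The whole proof of Theorem \ref{thmMain} consists of Lemmas \ref{lemBrown} and \ref{lemJump} and the first proof in Section \ref{secProofs}.

\section{Coupling by reflection for jump diffusions}\label{secCoupling}

\begin{proof}[Proof of Theorem \ref{thmCoupling}]
\emph{Reduction to locally Lipschitz coefficients.}
Mollify $b$, $\sigma$ and $g$ in $x$ with one compactly supported kernel. This preserves linear growth. By Jensen's inequality it also preserves any upper bound for $\Gamma(x,y)$ that depends only on $x-y$. So the new equations do not explode, and the constants below do not depend on the kernel.

If continuous coefficients converge locally uniformly and the limit equation is well posed, then the solutions converge in law in the Skorokhod space \cite[Theorem IX.4.8]{jacod}. Couplings for the mollified equations are therefore tight. The limiting solutions have no fixed jump times, so \eqref{C1} passes to any limit point by Fatou's lemma.

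\emph{The coupling.}
Write $Z=X-Y$, $z=Z_{t-}$ and $r=|z|$. We drive $Y$ by the noise of $X$, with one change.
\begin{itemize}
\item In case (1), $dB^1$ is replaced by $(I-2ee^T)\,dB^1$, where $e=\sigma_1^{-1}z/|\sigma_1^{-1}z|$.
\item In case (2), every jump $v$ of $L$ with $|\langle e,v\rangle|\le r/4$ is replaced by $(I-2ee^T)v$, where $e=z/r$.
\end{itemize}
These changes are predictable and preserve the deterministic characteristics of the joint noise, hence its law.

The system has a unique solution up to $\tau_n:=\inf\{t:|Z_t|\le1/n\}$. Indeed, its coefficients are locally Lipschitz there, apart from the jumps with $|v|>1/(4n)$, which occur at a finite rate and are added by interlacing. After $\tau:=\lim\tau_n$ we leave the noise unchanged. Then $Y$ solves \eqref{sde2}, with the modified noise, for all times. By quasi-left-continuity $Z_\tau=0$ on $\{\tau<\infty\}$, and so $Z=0$ from $\tau$ on.

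Let $f\in C^2(0,\infty)$ be concave and increasing, with $f(0)=0$ and $\sup f'\le C\inf f'$. Denote by $\mathcal Gf$ the drift of $f(|Z_t|)$ before $\tau$. It suffices to arrange that $\mathcal Gf\le-cf$. In that case $e^{ct}f(|Z_t|)$, stopped at $\tau_n$, is a nonnegative supermartingale. Letting $n\to\infty$ gives $\E f(|Z_t|)\le e^{-ct}f(|Z_0|)$, hence \eqref{C1}.

Since $s\mapsto f(\sqrt s)$ is concave, we have $f(|w|)\le f(r)+\frac{f'(r)}{2r}(|w|^2-r^2)$, with equality at $w=z$. Thus $b$, $\sigma$ and $g$ together contribute at most $f'(r)\Gamma/r$ to $\mathcal Gf$. The reflected noise moves $Z$ parallel to itself.

\emph{Case (1).}
Put $\theta:=r^2/|\sigma_1^{-1}z|^2\in[\|\sigma_1^{-1}\|^{-2},\|\sigma_1\|^2]$. Take any $\hat\kappa$ with the properties of $\kappa$ listed in Assumption D such that $\Gamma\le-\theta\hat\kappa(r)r^2$. One choice is $\hat\kappa=\|\sigma_1\|^{-2}\kappa^+-\|\sigma_1^{-1}\|^2\kappa^-$. Then
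\[
\mathcal Gf\le\theta\,(2f''-r\hat\kappa f')\,.
\]
Following \cite{eberle}, let $R_0:=\inf\{s>0:\hat\kappa\ge0\text{ on }[s,\infty)\}$ and $R_1:=\inf\{s>R_0:s(s-R_0)\hat\kappa\ge4\text{ on }[s,\infty)\}$. Define
\begin{gather*}
\varphi(r):=\exp\Big(-\frac12\int_0^rs\hat\kappa^-(s)\,ds\Big)\,,\qquad\Phi(r):=\int_0^r\varphi\,,\qquad A:=\int_0^{R_1}\frac\Phi\varphi\,,\\
f'(r):=\varphi(r)\Big(1-\frac1{2A}\int_0^{r\wedge R_1}\frac\Phi\varphi\Big)\,.
\end{gather*}
Then $\varphi(R_0)/2\le f'\le1$ and $f\le\Phi$. For $r<R_1$, differentiation gives $2f''-r\hat\kappa f'\le-\Phi/A\le-f/A$.

For $r>R_1$ we have $f''=0$ and $f'=\varphi(R_0)/2$. Concavity of $\Phi$ gives $\Phi(r)\le r\Phi(R_1)/R_1$ and $A\ge(R_1-R_0)\Phi(R_1)/(2\varphi(R_0))$. Hence
\[
r\hat\kappa f'\ge\frac{2\varphi(R_0)\,r}{R_1(R_1-R_0)}\ge\frac{\Phi(r)}A\ge\frac{f(r)}A\,.
\]
So we may take
\begin{equation}\label{const1}
C=2/\varphi(R_0)\,,\qquad c=1/(\|\sigma_1^{-1}\|^2A)\,.
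\end{equation}
The jump of $f''$ at $R_1$ is harmless. Interpolating $f''$ linearly on $[R_1,R_1+\varepsilon]$ changes the constants by $O(\varepsilon)$, and the coupling does not depend on $f$.

\emph{Case (2).}
Choose $K_0\ge0$ and $\vartheta>0$ such that $\kappa\ge-K_0$, and $J(r)\ge\vartheta r$ on $(0,R]$. Put $p:=(K_0+K)/\vartheta$ and $f(r):=1-e^{-pr}+pe^{-pR}r$. By the symmetry of $\nu^L$, the reflected jumps contribute
\[
-e^{-pr}\int_{\{|v_1|\le r/4\}}\big(\cosh(2pv_1)-1\big)\,\nu^L(dv)\le-2p^2e^{-pr}J(r)\,.
\]
For $r\le R$ we have $f'(r)\le2pe^{-pr}$, so this is at most $-(K_0+K)rf'(r)$. For $r>R$ we have $\kappa(r)\ge K$. In both ranges $\mathcal Gf\le-Krf'\le-cf$, with
\begin{equation}\label{const2}
C=1+e^{pR}\,,\qquad c=K/C\,.
\end{equation}
This completes the proof.
\end{proof}

\section{Bounds on martingale integrands}\label{secBounds}

We assume \eqref{bounds} and treat both parts of Theorem \ref{thmMain} at once. Let $\mu$ be either $\delta_T$ or Lebesgue measure on $[0,T]$. Then \eqref{timeCase} and \eqref{pathCase} both read
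\[
\ell(t)=\int_{[t,T]}c_1(r-t)\,\mu(dr)\,,\qquad j(t)=c_3(t)\int_{[t,T]}c_2(r)\,\mu(dr)\,.
\]
Fix a bounded $F:\DD\to\R$ with $|F(\gamma)-F(\gamma')|\le\int|\gamma-\gamma'|\,d\mu$, and write $X=X(x)$.

By It\^o's representation theorem (see e.g. \cite[Section 5.3]{applebaum}), every square integrable $(\FF_t)$-martingale is a constant plus integrals of predictable, square integrable processes against $W$ and $\tN$. This does not depend on the mark space: the representable variables form a closed subspace of $L^2$, which contains the total family of stochastic exponentials of deterministic step functions. Thus
\begin{equation}\label{rep}
M_t:=\E[F(X)|\FF_t]=\E F(X)+\int_0^t\langle a_s,dW_s\rangle+\int_0^t\int_Uk_s(u)\,\tN(ds,du)\,.
\end{equation}

\subsection{Brownian case}

\begin{lemma}\label{lemBrown}
If \eqref{C2} holds and $\sigma_\infty j$ is integrable, then $|a_t|\le\sigma_\infty j(t)$ holds $\PP\otimes dt$-a.e.
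\end{lemma}

\begin{proof}
Fix $0\le s<t\le T$, an event $A\in\FF_s$ and a unit vector $v\in\R^m$. Put $h:=\varepsilon v\one_A\one_{(s,t]}$ and $\xi:=\one_A\langle v,W_t-W_s\rangle$. The process $\tX$ is the solution of \eqref{sde} driven by $W+\int_0^\cdot h_r\,dr$ and $N$. So Girsanov's theorem, followed by \eqref{C2} and Fubini's theorem, gives
\begin{align*}
\E\Big[F(X)\big(e^{\varepsilon\xi-\varepsilon^2(t-s)\one_A/2}-1\big)\Big]&=\E F(\tX)-\E F(Y')\\
&\le\int\E|\tX_r-Y'_r|\,\mu(dr)\le\varepsilon\,\PP(A)\int_s^t\sigma_\infty j(r)\,dr\,.
\end{align*}
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$, using that $F$ is bounded. By \eqref{rep} and the It\^o isometry,
\[
\E\Big[\one_A\int_s^t\langle a_r,v\rangle\,dr\Big]=\E[F(X)\xi]\le\E\Big[\one_A\int_s^t\sigma_\infty j(r)\,dr\Big]\,.
\]
The sets $A\times(s,t]$ form a semiring that generates the predictable $\sigma$-field. Hence $\langle a,v\rangle\le\sigma_\infty j$ a.e. Now let $v$ run through a countable dense set of unit vectors.
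\end{proof}

\subsection{Poissonian case}

For $0<t<T$, $\gamma\in\DD$ and $y\in\R^d$, let $V_t(\gamma,y)$ be the mean of $F$ on the path that equals $\gamma_r$ for $r<t$ and $X_{r-t}(y)$ for $r\ge t$. The Markov property and \eqref{C1} give
\begin{gather}
M_t=V_t(X,X_t)\quad\text{a.s. for each }t\,,\label{markov}\\
|V_t(\gamma,y)-V_t(\gamma',y')|\le\int_{[0,t)}|\gamma-\gamma'|\,d\mu+\ell(t)|y-y'|\,.\label{lip}
\end{gather}
For fixed $\gamma$ and $y$, the map $t\mapsto V_t(\gamma,y)$ is continuous. This follows by dominated convergence, since $X(y)$ has no fixed jump times and $\mu$ has no atom in $(0,T)$.

Call $t\in(0,T)$ \emph{regular} if $\ell$ is approximately continuous at $t$. Almost every $t$ is regular, since $\ell$ is measurable. A regular $t$ can be approached from either side, avoiding any given null set, by times $r$ with $\ell(r)\to\ell(t)$.

\begin{lemma}\label{lemJump}
If \eqref{C1} holds, then $|k_t(u)|\le\ell(t)g_\infty(u)$ holds $\PP\otimes dt\otimes\nu$-a.e.
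\end{lemma}

\begin{proof}
By \eqref{markov} and Fubini's theorem, almost surely $M_r=V_r(X,X_r)$ for a.e.\ $r$. Let such times $r$ tend to a regular $t$ from the right and from the left, with $\ell(r)\to\ell(t)$. By \eqref{lip} and the continuity of $V$ in time, $M_t=V_t(X,X_t)$ and $M_{t-}=V_t(X,X_{t-})$. So almost surely
\[
|\Delta M_t|\le\ell(t)|\Delta X_t|\qquad\text{for all regular }t\,.
\]
Almost surely, at every atom $(t,u)$ of $N$ with $t<T$, the time $t$ is regular, $\Delta M_t=k_t(u)$ and $\Delta X_t=g(X_{t-},u)$. Hence the predictable set $\{|k|>\ell g_\infty\}$ almost surely contains no atom. Its $\PP\otimes dt\otimes\nu$-measure is its expected number of atoms, which is zero.
\end{proof}

\subsection{Brownian case without the second coupling}

The following lemma is not used for Theorem \ref{thmMain}.

\begin{lemma}\label{lemOne}
If \eqref{C1} holds, then $|a_t|\le\sigma_\infty\ell(t)$ holds $\PP\otimes dt$-a.e.
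\end{lemma}

\begin{proof}
Let $G_\delta:=\delta^{-1/2}(W_{s+\delta}-W_s)$, and write $o_\PP(1)$ for terms that tend to zero in probability as $\delta\downarrow0$. Let $\Xi$ be either $X$ or $M$, with Brownian integrand $\Sigma$ and jump integrand $\Theta$. We claim that for a.e.\ $s$,
\begin{equation}\label{small}
\delta^{-1/2}(\Xi_{s+\delta}-\Xi_s)-\Sigma_sG_\delta=o_\PP(1)\,.
\end{equation}
Take $U_n\uparrow U$ with $\nu(U_n)<\infty$. The drift and the compensated jumps with marks in $U_n$ form a process of finite variation. For a.e.\ $s$ it is almost surely differentiable at $s$, so it contributes $o_\PP(1)$. The rest of the left side of \eqref{small} has second moment
\[
\frac1\delta\int_s^{s+\delta}\E\Big[\|\Sigma_t-\Sigma_s\|_{HS}^2+\int_{U\setminus U_n}|\Theta_t|^2\,d\nu\Big]dt\,.
\]
By Lebesgue's differentiation theorem for $L^2$-valued functions, this tends to $\E\int_{U\setminus U_n}|\Theta_s|^2\,d\nu$ for a.e.\ $s$. Letting $n\to\infty$ proves \eqref{small}.

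Fix a regular $s$ at which \eqref{small} holds for $X$ and $M$. Let $\delta\downarrow0$ along a sequence with $\ell(s+\delta)\to\ell(s)$. By \eqref{markov} and \eqref{lip},
\[
|M_{s+\delta}-V_{s+\delta}(X_{\cdot\wedge s},X_s)|\le\ell(s+\delta)|X_{s+\delta}-X_s|+2\delta\sup_{t\le T}|X_t|\,.
\]
Divide by $\sqrt\delta$ and put $\zeta_\delta:=\delta^{-1/2}(M_s-V_{s+\delta}(X_{\cdot\wedge s},X_s))$. Then \eqref{small} yields
\[
|\zeta_\delta+\langle a_s,G_\delta\rangle|\le\sigma_\infty\ell(s)|G_\delta|+o_\PP(1)\,.
\]
The pair $(\zeta_\delta,a_s)$ is $\FF_s$-measurable, while $G_\delta$ is standard Gaussian and independent of $\FF_s$. So the same bound holds with $-G_\delta$ in place of $G_\delta$. Adding the two bounds gives
\[
\big(|\langle a_s,G_\delta\rangle|-\sigma_\infty\ell(s)|G_\delta|\big)^+=o_\PP(1)\,.
\]
The law of the left side does not depend on $\delta$, so it vanishes almost surely. Since $G_\delta$ has full support and is independent of $a_s$, the lemma follows.
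\end{proof}

\section{Proofs of the inequalities}\label{secProofs}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Only those $\lambda>0$ with $\Lambda(\lambda)<\infty$ matter, so fix one. Then $\sigma_\infty j$ is integrable, and Lemmas \ref{lemBrown} and \ref{lemJump} apply. The function $\psi(y):=e^y-1-y$ satisfies $0\le\psi(y)\le\psi(y')$ whenever $|y|\le y'$. Put $q(t):=\E e^{\lambda(M_t-M_0)}$. Since $M$ is bounded, It\^o's formula gives
\begin{align*}
q(t)&=1+\E\int_0^te^{\lambda(M_s-M_0)}\Big(\frac{\lambda^2}2|a_s|^2+\int_U\psi(\lambda k_s)\,d\nu\Big)ds\\
&\le1+\int_0^tq(s)\Big(\frac{\lambda^2\sigma_\infty^2}2j(s)^2+\beta(\lambda\ell(s))\Big)ds\,.
\end{align*}
By Gronwall's lemma,
\begin{equation}\label{laplace}
\E e^{\lambda(F(X)-\E F(X))}\le e^{\Lambda(\lambda)}\,.
\end{equation}

Let $P$ and $\rho$ be the law and the distance in part (1) or (2). In part (1) we identify a function on $\R^d$ with a function of $\gamma_T$. Then \eqref{laplace} covers every bounded $F$ that is $1$-Lipschitz for $\rho$. The entropy inequality $\int G\,dQ\le H(Q|P)+\log\int e^G\,dP$ now gives
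\[
\lambda\Big(\int F\,dQ-\int F\,dP\Big)\le H(Q|P)+\Lambda(\lambda)\,.
\]
For a continuous pseudometric $\rho$ on a Polish space, Kantorovich duality \cite[Theorem 5.10]{villani} says that the supremum of the bracket over such $F$ is $W_{1,\rho}(Q,P)$. This includes $d_{L^1}$ on $\DD$ with the Skorokhod topology. Thus $\lambda W_{1,\rho}(Q,P)-\Lambda(\lambda)\le H(Q|P)$, and we take the supremum over $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmConvex}]
By Lemmas \ref{lemBrown} and \ref{lemJump}, the truncations of $F(X)$ have bounded variances, so $F(X)\in L^2$. Both variables in the statement are centred, so we may assume $\phi(0)=\phi'(0)=0$. Then $\phi\ge0$, and by Fatou's lemma we may assume that $F$ is bounded. Replacing $\phi''$ by $\phi''\wedge n$ and using monotone convergence, we may also assume that $\phi''$ is bounded.

Put $w_t(y):=\E\phi(y+S_T-S_t)$. Then $w_t''(y)$ is bounded, jointly continuous, nonnegative, and nondecreasing in $y$. Write
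\[
\mathcal A[a,k]w(y):=\frac{|a|^2}2w''(y)+\int_Uk(u)^2\int_0^1(1-\theta)\,w''(y+\theta k(u))\,d\theta\,\nu(du)\,,
\]
and $\mathcal A^*_t:=\mathcal A[\sigma_\infty j(t),\ell(t)g_\infty]$. The two lemmas give $\mathcal A[a_t,k_t]w_t\le\mathcal A^*_tw_t$. Since $S$ has independent increments, It\^o's formula for its time reversal gives $w_t=\phi+\int_t^T\mathcal A^*_sw_s\,ds$. Consequently
\[
\E\phi(M_T-M_0)-w_0(0)=\E\int_0^T\big(\mathcal A[a_t,k_t]-\mathcal A^*_t\big)w_t(M_t-M_0)\,dt\le0\,.
\]
To obtain the equality, apply It\^o's formula with the time index of $w$ frozen on each interval of a partition, and let the mesh tend to zero by dominated convergence. Finally, $w_0(0)=\E\phi(S_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOne}]
Use Lemma \ref{lemOne} in place of Lemma \ref{lemBrown} in the two proofs above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMain}]
After adding the constant $\E L_1$ to $b$, equation \eqref{sde2} has the form \eqref{sde}. Its Brownian motion is $(B^1,B^2)$, and its diffusion matrix $(\sigma_1,\sigma)$ has norm at most $\bar\sigma$. Its mark space is the disjoint union of $U$ and $\R^d$, so $\beta$ becomes $\bar\beta$. Apply Lemma \ref{lemJump} with $c_1(t)=\widetilde Ce^{-\widetilde ct}$. By Theorem \ref{thmCoupling}, we may apply Lemma \ref{lemOne} with $c_1(t)=Ce^{-ct}$. The proof of Theorem \ref{thmMain} then yields $\alpha_T$ and $\alpha_T^P$.

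The noise coefficients are bounded and $\langle b(x),x\rangle\le\mathrm{const}\,(1+|x|)$, so $\E|X_t(x)|^2<\infty$. By \eqref{C1} and duality, $p_t$ is $Ce^{-ct}$-Lipschitz for $W_1$ on the complete space of laws with a first moment. For large $t$ it has a unique fixed point $\pi$ there, which is invariant because the $p_t$ commute. Moreover $\delta_xp_T\to\pi$ for every $x$, so there is no other invariant probability measure.

Write $\alpha_T(r)=\sup_{\lambda\ge0}\{r\lambda-\Lambda_T(\lambda)\}$. As $T\to\infty$, the functions $\Lambda_T$ increase to a limit $\Lambda_\infty$. It is finite for small $\lambda$, since $\bar\beta$ is convex and $\bar\beta(0)=0$. Passing to the limit in \eqref{laplace} and using duality as before, we get
\[
\lambda W_1(Q,\pi)\le H(Q|\pi)+\Lambda_\infty(\lambda)\,.
\]
We may assume $H(Q|\pi)<\infty$, and then $r:=W_1(Q,\pi)$ is finite. Each $\Lambda_T$ is lower semicontinuous and grows at least quadratically. Hence the sets $\{\lambda\ge0:r\lambda-\Lambda_T(\lambda)\ge\alpha_\infty(r)\}$ are compact and nonempty, and they decrease in $T$. At a common point $\lambda$ we obtain $\alpha_\infty(r)\le r\lambda-\Lambda_\infty(\lambda)\le H(Q|\pi)$.
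\end{proof}

\end{document}
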